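\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Nearly Tight Bounds for Oblivious Max DICUT Algorithms,\\
and a Tight Bound for Their Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oblivious algorithm for Max DICUT places each vertex on a random side of the
cut, independently, with a probability determined by the fraction of its weight
that is outgoing. Feige and Jozeph introduced these algorithms. Their best
approximation ratio was known to lie between $0.48535$ and $0.4889$ under an
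antisymmetry assumption, and below $0.4955$ in general. We show that it lies
between $0.4857$ and $0.48593$, with or without the assumption. For mixed
algorithms, which first pick an oblivious algorithm at random, we determine the
best ratio exactly: it is $2\sqrt{39}-12\approx0.489996$. Mixing therefore helps,
and we show that it helps also when all the algorithms must be antisymmetric. This
answers a question of Feige and Jozeph. All proofs can be checked by hand.
\end{abstract}

\section{Introduction}

An instance of \emph{Max DICUT} is a finite directed graph $G=(V,E,w)$ with no
loops and with nonnegative edge weights. A set $S\subseteq V$ of \emph{selected}
vertices defines a \emph{cut}, consisting of the edges from $S$ to $V\setminus S$.
The objective is a cut of maximum weight. We ignore isolated vertices.

\begin{defn}
Let $\mathrm{out}(v)$ and $\mathrm{in}(v)$ be the total weights of the edges
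leaving and entering $v$, and let $\deg(v)$ be their sum. The \emph{bias} of $v$
is $\mathrm{out}(v)/\deg(v)$. A \emph{selection function} is any function
$f:[0,1]\to[0,1]$. Its \emph{oblivious algorithm} selects the vertices
independently, a vertex of bias $x$ being selected with probability $f(x)$. The
function is \emph{antisymmetric} if $f(x)+f(1-x)=1$ for all $x$.
\end{defn}

The \emph{approximation ratio} of an algorithm on a graph is the expected weight
of its cut, as a fraction of the maximum weight of a cut. When no graph is
specified, we mean the infimum over all graphs. Antisymmetry is assumed only where
we say so.

Several oblivious algorithms can be combined. A \emph{mixed} algorithm draws one
selection function from a fixed distribution and applies it to all vertices. A
\emph{max} algorithm has a fixed finite set of selection functions, and uses the
one with the largest expected cut on the given graph. Clearly it does at least as
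well as every mixed algorithm over the same set. All these notions are due to
Feige and Jozeph \cite{FJ}.

\subsection{Related work}

Feige and Jozeph \cite{FJ} compute the ratio of a step function by a linear
program, and with it find an oblivious algorithm of ratio $0.4835$. They prove an
upper bound of $0.4899$ for antisymmetric functions and their mixtures, and an
upper bound slightly below $\frac12$ for general functions. They show that mixed
and max algorithms are equally powerful, and leave open whether these can
outperform the best single oblivious algorithm.

Singer \cite{S23} raises the ratio to $0.4844$, and analyzes oblivious algorithms
for Max $k$-AND through explicit solutions of the dual linear program.

Hwang, Singer and Velusamy \cite{HSV} give the best previous bounds that we know
of, using computer searches. They obtain a ratio of $0.485359$ by discretizing a
truncated linear function. They prove upper bounds of $0.4889$ for antisymmetric
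functions and $0.4955$ for all functions, and a bound of $0.486$ for the
one-parameter family of antisymmetric linear functions truncated at $0$ and $1$.
Determining the optimal ratio is mentioned as an open problem in \cite{HSV,S25}.

Saxena, Singer, Sudan and Velusamy \cite{SSSV1,SSSV2} turn oblivious algorithms
into streaming algorithms, which is one reason for the interest in these
constants. Algorithms that see more than the bias can do better. Ratios
approaching $\frac12$ are possible by exploring neighborhoods of constant radius
(see \cite{SSSV3}), and semidefinite programming gives about $0.874$ \cite{LLZ}.

\subsection{Our results}

Theorems \ref{thm:lower} and \ref{thm:upper} improve both sides of the main result
of \cite{FJ}. Compared with \cite{HSV}, the gap between the two sides is about
$15$ times smaller for antisymmetric functions, and more than $40$ times smaller
for general ones. Theorem \ref{thm:mixed} closes the gap for mixed algorithms.

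\begin{thm}\label{thm:lower}
The antisymmetric selection function
\[
f(x)=\max\Bigl\{0.26435,\ \min\Bigl\{0.73565,\ \tfrac12+\tfrac{9810}{4713}\bigl(x-\tfrac12\bigr)\Bigr\}\Bigr\}
\]
has approximation ratio at least $0.4857$.
\end{thm}

The truncated linear shape goes back to \cite{FJ}, and our slope is close to the
slope $\frac{309}{149}$ found numerically in \cite{HSV}. What is new is an
analysis in closed form, which avoids the loss caused by discretization. An
antisymmetric function has the same ratio for Max 2-AND as for Max DICUT
\cite{FJ}, so the theorem holds for Max 2-AND too.

No selection function is much better, however irregular it may be.

\begin{thm}\label{thm:upper}
Every selection function, antisymmetric or not, has approximation ratio less than
$0.48593$.
\end{thm}

The graph in the proof of Theorem \ref{thm:upper} is tailored to the selection
function. The next theorem shows that this is necessary, since no fixed graph can
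give a bound below $0.48999$.

\begin{thm}\label{thm:mixed}
Let $\alpha^*=2\sqrt{39}-12\approx0.489996$.
\begin{enumerate}
\item There is a mixed algorithm, over step functions with at most three steps,
whose approximation ratio is at least $\alpha^*$. Mixtures of $n$ such functions
achieve $\alpha^*-\mathrm{O}(1/n)$.
\item For every $\epsilon>0$ there is a graph on which every selection function
has approximation ratio at most $\alpha^*+\epsilon$.
\end{enumerate}
Hence $\alpha^*$ is the supremum of the approximation ratios of mixed algorithms,
and also of max algorithms.
\end{thm}

These step functions are in general not antisymmetric, which is how they exceed
the bound $0.4899$ of \cite{FJ}. The question of whether mixing helps was asked
in \cite{FJ} with antisymmetry as a standing assumption. Together with Theorem
\ref{thm:upper}, our last result answers it in that setting as well.

\begin{thm}\label{thm:antimixed}
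There is a mixed algorithm over finitely many antisymmetric selection functions
whose approximation ratio is greater than $0.486$.
\end{thm}

We do not determine the exact best ratio of a single oblivious algorithm, nor that
of a mixture of antisymmetric ones.

\section{Bounding approximation ratios edge by edge}\label{sec:edge}

From now on we use signed quantities. The \emph{signed bias} of $v$ is
$b_v=(\mathrm{out}(v)-\mathrm{in}(v))/\deg(v)$, and a selection function $f$ is
represented by $\sigma(b)=2f\bigl(\frac{1+b}2\bigr)-1$. Both lie in $[-1,1]$, and
$f$ is antisymmetric exactly when $\sigma$ is odd. An edge $(v,v')$ is cut with
probability $\frac14(1+\sigma(b_v))(1-\sigma(b_{v'}))$. We write
$\clip(t)=\max\{-1,\min\{1,t\}\}$.

All our algorithms have the following form. Fix $\rho,\lambda>0$ and an increasing
bijection $\psi$ of $[-1,1]$, and put $\beta=\rho^2/(2\lambda)$. A vertex of
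signed bias $b$ has \emph{level} $u=\psi^{-1}(\clip(b/\beta))$. Draw a single
$\theta$ uniformly from $[0,1)$ and use the function
\[
\sigma_\theta(b)=\rho\bigl(u+\xi_\theta(u)\bigr).
\]
The \emph{noise} $\xi$ must satisfy $\E_\theta\,\xi_\theta(u)=0$ for every $u$,
and must keep $\sigma_\theta$ within $[-1,1]$. Let
$K(u,u')=\E_\theta[\xi_\theta(u)\xi_\theta(u')]$. When $\xi=0$ the algorithm is
oblivious.

For $u,u'\in[-1,1]$ and $\chi,\chi'\in\{-1,1\}$, define
\begin{align*}
H_{\chi,\chi'}(u,u')={}&1+\lambda(\chi-\chi')+(\rho-\lambda)(u-u')\\
&+\rho^2\Bigl[\frac{\psi(u)(u-\chi)+\psi(u')(u'-\chi')}2-uu'-K(u,u')\Bigr].
\end{align*}
The next lemma is a continuous form of weak duality for the linear program of
\cite{FJ}, with an explicit choice of multipliers.

\begin{lem}\label{lem:edge}
If $H_{1,-1}\ge4\alpha$ everywhere, and the other three functions
$H_{\chi,\chi'}$ are nonnegative, then the algorithm has approximation ratio at
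least $\alpha$.
\end{lem}

\begin{proof}
Fix an optimal cut. Let $\chi_v=1$ if it selects $v$, and $\chi_v=-1$ otherwise.
Every vertex satisfies
\[
(u_v-\chi_v)\bigl(b_v-\beta\psi(u_v)\bigr)\ge0.
\]
Indeed, the second factor vanishes unless $|b_v|>\beta$. In that case $u_v=\pm1$,
and each factor is zero or has the sign of $u_v$.

To an edge $(v,v')$, with levels $u,u'$ and signs $\chi,\chi'$, assign the charge
\[
\lambda(u-\chi)\bigl(1-\beta\psi(u)\bigr)+\lambda(u'-\chi')\bigl(-1-\beta\psi(u')\bigr).
\]
The weighted sum of the charges is
$\lambda\sum_v\deg(v)(u_v-\chi_v)(b_v-\beta\psi(u_v))\ge0$. Four times the
probability that the edge is cut equals
\[
1+\rho(u-u')-\rho^2\bigl(uu'+K(u,u')\bigr).
\]
Since $\lambda\beta=\rho^2/2$, this is the charge plus $H_{\chi,\chi'}(u,u')$.
Summing over the edges with their weights proves the lemma.
\end{proof}

For the mixed algorithms we take $\rho=\lambda$. Then only one function matters,
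namely
\[
\Gamma(u,u')=\frac{\psi(u)(u-1)+\psi(u')(u'+1)}2-uu'-K(u,u').
\]

\begin{cor}\label{cor:gamma}
Let $\rho=\lambda=\alpha\le\frac12$ and $|\xi|\le1$. Suppose that $\Gamma\ge-J$
everywhere and that $\delta=1-2\alpha-J\alpha^2\ge0$. Then the approximation ratio
is at least $\alpha+\delta/4$.
\end{cor}

\begin{proof}
We have $H_{1,-1}=1+2\alpha+\alpha^2\Gamma(u,u')\ge4\alpha+\delta$ and
$H_{-1,1}=1-2\alpha+\alpha^2\Gamma(u',u)\ge0$. Also
$H_{\chi,\chi}\ge1-3\alpha^2>0$.
\end{proof}

\section{An oblivious algorithm with ratio 0.4857}

Here we derive Theorem \ref{thm:lower} from Lemma \ref{lem:edge}. Take
\[
\rho=0.4713,\qquad\lambda=0.4905,\qquad\psi(u)=u,\qquad\xi=0.
\]
The resulting $f$ has slope $\rho/\beta=2\lambda/\rho$ and is truncated at
$(1\pm\rho)/2$, so it is the function in the theorem.

Put $d=u-u'$ and $c=\rho-\lambda+\rho^2/2=0.091861845$. Then
\begin{align*}
H_{-1,1}&=1-2\lambda+cd+\tfrac12\rho^2d^2,\\
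H_{1,-1}&=1+2\lambda+(c-\rho^2)d+\tfrac12\rho^2d^2,\\
H_{\chi,\chi}&\ge1-2(\lambda-\rho)-\rho^2>0.
\end{align*}
Since $c^2<0.00844<2\rho^2(1-2\lambda)$, the first quadratic is positive for all
$d$. By the same inequality, the minimum of the second is
\[
1+2\lambda-\frac{(c-\rho^2)^2}{2\rho^2}
=1+\lambda+\rho-\frac{c^2}{2\rho^2}
\ge3\lambda+\rho=4\cdot0.4857.
\]
This proves Theorem \ref{thm:lower}.

\section{Mixed versus oblivious}\label{sec:mixed}

This section presents the algorithms of Theorems \ref{thm:mixed} and
\ref{thm:antimixed}.

The two quadratics above are smallest when the levels of the endpoints differ by
roughly $\frac12$. An edge gains when the selections of its endpoints are
negatively correlated. We therefore want noise that is negatively correlated at
distance $\frac12$. Rounding to a randomly shifted grid, a standard device known
in signal processing as dithering, has this property.

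Let $\saw(t)=\frac12-\{t\}$, where $\{t\}$ is the fractional part of $t$. Then
$\saw(u+\theta)$ has mean zero. Direct integration gives
$\E_\theta[\saw(u+\theta)\saw(u'+\theta)]=k(u-u')$, where
\[
k(d)=\tfrac1{12}-\tfrac12\{d\}(1-\{d\}).
\]
In particular $-\frac1{24}\le k\le\frac1{12}$, and
\begin{equation}\label{eq:k}
k(d)\le\tfrac12\bigl(d-\tfrac12\bigr)^2-\tfrac1{24}\quad\text{for all $d$, with equality for $0\le d\le1$.}
\end{equation}
(Outside $[0,1]$ the right side exceeds $\frac1{12}$.)

\begin{proof}[Proof of Theorem \ref{thm:mixed}, part 1]
Take $\rho=\lambda=\alpha^*$, $\psi(u)=u$ and $\xi_\theta(u)=\saw(u+\theta)$.
Explicitly,
\[
\sigma_\theta(b)=\alpha^*\Bigl(\bigl\lfloor\clip(2b/\alpha^*)+\theta\bigr\rfloor+\tfrac12-\theta\Bigr).
\]
This function has at most three steps, and
$|\sigma_\theta|\le\frac32\alpha^*<1$. With $d=u-u'$, inequality \eqref{eq:k} gives
\[
\Gamma(u,u')=\tfrac12\bigl(d-\tfrac12\bigr)^2-\tfrac18-k(d)\ge-\tfrac1{12}.
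\]
The number $\alpha^*$ is the positive root of $1-2\alpha-\alpha^2/12$. By
Corollary \ref{cor:gamma}, the ratio is at least $\alpha^*$.

As a function of $\theta$, the probability that a given edge is cut has total
variation bounded by an absolute constant. Drawing $\theta$ uniformly from
$\{0,\frac1n,\dots,\frac{n-1}n\}$ therefore changes its average by
$\mathrm{O}(1/n)$. The maximum cut has at least a quarter of the total weight, so
the ratio changes by $\mathrm{O}(1/n)$.
\end{proof}

To preserve antisymmetry the noise must be odd, so we let it fade out near level
zero. A nonlinear $\psi$ recovers part of the resulting loss.

\begin{proof}[Proof of Theorem \ref{thm:antimixed}]
Take $\rho=\lambda=0.486$ and
\begin{equation}\label{eq:anti}
\psi(u)=u-\tfrac18u(1-|u|),\qquad\xi_\theta(u)=\clip(2u)\saw(|u|+\theta).
\end{equation}
Every $\sigma_\theta$ is odd, and $|\sigma_\theta|\le\frac32\rho<1$. An elementary
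case analysis, given in Appendix \ref{app:anti}, shows that
$\Gamma\ge-\frac{91}{768}>-0.1185$. Since
\[
1-2\cdot0.486-0.1185\cdot0.486^2>10^{-5},
\]
Corollary \ref{cor:gamma} gives a ratio strictly greater than $0.486$. As in the
previous proof, this remains true when $\theta$ is restricted to sufficiently many
equally spaced values.
\end{proof}

\section{An upper bound for mixed algorithms}

We turn to part 2 of Theorem \ref{thm:mixed}, and write $\alpha=\alpha^*$. We first
describe a graph on a continuum of vertices, on which the expected cut is a
concave function of $\sigma$. Then we discretize it.

\begin{example}
Let $X_1,X_2,R$ be independent and uniform in $[0,1]$. Put $P=\max\{X_1,X_2\}$ and
$Q=\min\{X_1,X_2\}$, and define
\[
Y=P-R,\qquad Y'=Q-R,\qquad\zeta=(6-2R)P-(4+2R)Q-3+5R-3R^2.
\]
Let $Z=\alpha\zeta/2$. There are vertices $A_y$ and $B_y$ for $y\in[-1,1]$. Each
outcome contributes weight $(1+Z)/2$ to the edge $(A_Y,B_{Y'})$, and weight
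$(1-Z)/2$ to the reverse edge.
\end{example}

The following lemma says that the weights are nonnegative, and that $A_y$ and
$B_y$ both have signed bias $\alpha y/2$.

\begin{lem}\label{lem:zeta}
$|Z|<1$, $\;\E[\zeta\mid Y]=Y$, and $\E[\zeta\mid Y']=-Y'$.
\end{lem}

\begin{proof}
For fixed $R$, the function $\zeta$ is affine on the triangle $0\le Q\le P\le1$.
Its values at the corners are $-3+5R-3R^2$, $3+3R-3R^2$ and $-1+R-3R^2$. All three
lie in $[-3,\frac{15}4]$, and $\alpha<\frac12$, so $|Z|<1$.

Given $P$, the mean of $Q$ is $P/2$. Given $Q$, the mean of $P$ is $(1+Q)/2$. Hence
\begin{align*}
\E[\zeta\mid P,R]&=Y+3(1-R)(P+R-1),\\
\E[\zeta\mid Q,R]&=-Y'-3R(Q+R-1).
\end{align*}
The density of $(P,R)$ at $(x,r)$ is $2x$, and that of $(Q,R)$ is $2(1-x)$.
Multiplied by these densities, the two extra terms become $6x(1-r)(x+r-1)$ and
$-6(1-x)r(x+r-1)$. Both change sign under the reflection
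$(x,r)\mapsto(1-r,1-x)$, which preserves $x-r$. So both integrate to zero on each
segment where $x-r$ is constant.
\end{proof}

To get a finite graph, let $[y]=\lfloor ny\rfloor/n$. Merge each $A_y$ into
$A_{[y]}$ and each $B_y$ into $B_{[y]}$. A remaining vertex with index $y$ has
signed bias within $1/n$ of $\alpha y/2$. These biases are bounded away from
$\pm1$. We can therefore make them exactly $\alpha y/2$ by adding edges of total
weight $\mathrm{O}(1/n)$ to and from one new vertex. Call the result $G_n$.

Selecting the vertices $A_y$ gives a cut of weight at least $(1+\E Z)/2$. Since
$\E\zeta=\E Y=\frac16$, this equals $(1+\alpha/12)/2$.

Now let $\sigma$ be arbitrary, and define the step function
$s(y)=\sigma(\alpha[y]/2)$. Up to $\mathrm{O}(1/n)$, four times the expected
weight of the cut produced on $G_n$ is
\[
1+\E\bigl[Z(s(Y)-s(Y'))\bigr]-\E\bigl[s(Y)s(Y')\bigr].
\]
Let $h(R)=\E[s(X_1-R)\mid R]$. The pair $Y,Y'$ is a reordering of $X_1-R,X_2-R$, so
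the last expectation equals $\E[h(R)^2]$. By Lemma \ref{lem:zeta}, the first
expectation equals
\[
\tfrac\alpha2\,\E\bigl[Ys(Y)+Y's(Y')\bigr]
=\alpha\,\E\bigl[(X_1-R)s(X_1-R)\bigr]
=\alpha\,\E\bigl[(1-2R)h(R)\bigr].
\]
The last step uses $\E[(X_1+R-1)s(X_1-R)]=0$, which follows from the same
reflection. Completing the square,
\[
1+\E\bigl[\alpha(1-2R)h(R)-h(R)^2\bigr]\le1+\tfrac14\alpha^2\,\E\bigl[(1-2R)^2\bigr]=1+\frac{\alpha^2}{12}.
\]
Thus, uniformly in $\sigma$, the ratio on $G_n$ is at most
\[
\frac{12+\alpha^2}{24+2\alpha}+\mathrm{O}(1/n)=\alpha+\mathrm{O}(1/n),
\]
where we used $\alpha^2+24\alpha=12$. This completes the proof of Theorem
\ref{thm:mixed}.

\section{An upper bound for all selection functions}\label{sec:upper}

It remains to prove Theorem \ref{thm:upper}. The upper bounds in \cite{FJ} fix the
biases of a graph and then optimize over the selection probabilities. We go in the
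opposite direction. We fix an undirected weighted tree and target probabilities
for its vertices. Then we look for biases at which the given function takes these
values, and orient the tree so as to produce those biases.

Fix $\sigma$. A vertex with no incoming edges may as well be selected, so we assume
$\sigma(1)=1$. Define the nondecreasing function
\[
g(b)=\sup\{\sigma(c):-1\le c\le b\}\qquad(-1\le b\le1),
\]
and extend it by $-1$ for $b<-1$ and by $1$ for $b>1$. Call a pair $(b,s)$
\emph{available} if $s$ lies between the one-sided limits of $g$ at $b$, that is,
$g(b^-)\le s\le g(b^+)$.

For a graph with vertex labels $s_v\in[-1,1]$, let
\[
\val(s)=\tfrac14\sum_{(v,v')\in E}w(v,v')(1+s_v)(1-s_{v'}).
\]
The next lemma lets us treat available pairs as if they were values of $\sigma$.
It is proved in Appendix \ref{app:split} by splitting vertices.

\begin{lem}\label{lem:available}
Suppose that every vertex of a labeled graph has $|b_v|<1$ and $(b_v,s_v)$
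available. If the graph has a cut of weight $\omega>0$, then the approximation
ratio of $\sigma$ is at most $\val(s)/\omega$.
\end{lem}

Throughout this section, $\alpha=0.48593$ and $\gamma=\alpha/5=0.097186$.

\begin{example}
The tree has vertices $A_i$ for $-4\le i\le5$ and $B_j$ for $-5\le j\le4$. The
subscript of a vertex is its \emph{class}, and $(i,j)$ denotes an undirected edge
between $A_i$ and $B_j$. The edges are
\[
\begin{array}{c|cccccccccc}
(i,j)&(1,-1)&(2,-1)&(2,0)&(3,0)&(3,1)&(4,1)&(4,2)&(5,2)&(5,3)&(5,4)\\\hline
w_{ij}&49&53&45&45&35&33&21&21&20&6
\end{array}
\]
and their mirror images $(-j,-i)$, with the same weights. The edge $(1,-1)$ is its
own mirror image and appears once. So the tree is a path from $B_{-5}$ to $A_5$
with two pendant edges at each end. Its total weight is $607$.
\end{example}

Let $D_i$ be the total weight of the edges incident to class $i$. Let $m_i$ be the
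sum, over these edges, of the weight times the class of the other endpoint. Then
$D_{-i}=D_i$ and $m_{-i}=-m_i$. For $-5\le k\le6$ let $C_k=\sum_{i\ge k}m_i$,
except that $C_5$ and $C_{-4}$ are raised from $126$ to $127$. Then $C_{1-k}=C_k$
and $C_{-5}=C_6=0$, and the values are
\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\\hline
D_i&180&170&140&100&60&47\\
m_i&0&82&136&135&105&126\\
C_i&584&584&502&366&231&127
\end{array}
\]
The following facts can be read off the two tables.
\begin{itemize}
\item $\deg(A_i)=\frac{5+i}{10}D_i$ and $\deg(B_i)=\frac{5-i}{10}D_i$.
\item $\sum_{(i,j)}w_{ij}\,ij=1809$, where the sum is over the edges of the tree.
\item The numbers $b_i^*=\gamma(C_i-C_{i+1})/D_i$ are strictly increasing in $i$
and lie in $(-1,1)$.
\end{itemize}

For a vector $b=(b_{-5},\dots,b_5)$ let $T_k=\sum_{i\ge k}D_ib_i$. Call $b$
\emph{admissible} if it is nondecreasing and
\begin{equation}\label{eq:poly}
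T_{-5}=0,\qquad T_k\le\gamma C_k\quad(-4\le k\le5).
\end{equation}
An admissible vector satisfies $b^*_{-5}\le b_{-5}\le b_5\le b_5^*$, so all its
entries lie in $(-1,1)$.

\begin{lem}\label{lem:orient}
Let $b$ be admissible. The weight of each edge of the tree can be divided between
its two directions so that, for all $i$, the vertices of class $i$ have signed
bias $b_i$.
\end{lem}

\begin{proof}
Since $T_{-5}=0$, there is a unique flow on the tree with net outflow $\deg(v)b_i$
at each vertex $v$ of class $i$. Let $z_{ij}$ be the signed flow from $A_i$ to
$B_j$. Give weight $(w_{ij}+z_{ij})/2$ to that direction and $(w_{ij}-z_{ij})/2$ to
the other. We must show that $|z_{ij}|\le w_{ij}$.

For the pendant edges this follows from $|b_i|<1$. The vector $(-b_{-i})_i$ is also
admissible, so by symmetry it suffices to treat the first eight edges in the table.
Deleting one of them leaves a component of the form
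$\{A_i:i\ge p\}\cup\{B_j:j\ge q\}$, with $p-q\in\{2,3\}$. Put $a_i=(5-i)/10$. The
flow out of this component is
\[
F=T_p+\sum_{q\le i<p}a_iD_ib_i=a_qT_q+(1-a_{p-1})T_p-\tfrac1{10}\sum_{q<k<p}T_k.
\]
As $b$ is nondecreasing with weighted mean zero, every $T_k$ is nonnegative. Also
$T_k\le584\gamma<57$. Hence $F>-12$, while each of the eight edges has weight at
least $21$.

For the other direction, let $\bar a$ be the average of $a_q,\dots,a_{p-1}$ with
weights $D_i$. The $a_i$ decrease and the $b_i$ do not, so Chebyshev's sum
inequality gives
\[
F\le T_p+\bar a(T_q-T_p)\le\gamma\bigl(\bar aC_q+(1-\bar a)C_p\bigr).
\]
The table lists this bound, rounded up.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
\text{edge}&(1,-1)&(2,-1)&(2,0)&(3,0)&(3,1)&(4,1)&(4,2)&(5,2)\\\hline
p,q&2,-1&2,0&3,0&3,1&4,1&4,2&5,2&5,3\\
\bar a&\frac{260}{520}&\frac{158}{350}&\frac{200}{490}&\frac{110}{310}&\frac{130}{410}&\frac{62}{240}&\frac{68}{300}&\frac{26}{160}\\
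\text{bound}&48.8&52.4&44.3&43.1&33.4&29.3&20.7&16.2\\
\text{weight}&49&53&45&45&35&33&21&21
\end{array}
\]
In every column the bound is below the weight.
\end{proof}

We would like class $i$ to have label $\gamma i$, but the biases at which these
labels are available need not be admissible. The next lemma shows that a monotone
correction of the labels is enough.

\begin{lem}\label{lem:choose}
There are an admissible vector $b$, a real number $\nu$, and numbers
$\mu_{-4},\dots,\mu_5\in[0,\gamma]$ with the following properties. If
$\mu_k>0$ then $T_k=\gamma C_k$. Moreover, every pair $(b_i,s_i)$ is available,
where
\[
s_i=\gamma i-e_i,\qquad e_i=\nu+\sum_{k\le i}\mu_k.
\]
\end{lem}

\begin{proof}
The function $\Psi(t)=\int_0^tg$ is convex, and its subdifferential at $t$ is
$[g(t^-),g(t^+)]$. Minimize
\[
\sum_iD_i\bigl(\Psi(b_i)-\gamma i\,b_i\bigr)
\]
over all $b\in\mathbb{R}^{11}$ satisfying \eqref{eq:poly}, without requiring
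monotonicity. The vector $0$ is feasible. The minimum is attained, because
$\Psi(t)=|t|+\mathrm{O}(1)$ and $|\gamma i|<1$.

The objective is finite and convex and the constraints are linear, so the
Karush--Kuhn--Tucker conditions hold at a minimizer. They give a multiplier $\nu$
for the equation, and multipliers $\mu_k\ge0$ that vanish on slack inequalities,
such that $s_i\in\partial\Psi(b_i)$ for every $i$. It remains to show that
$b_{k-1}\le b_k$ and $\mu_k\le\gamma$. Note that $s_k-s_{k-1}=\gamma-\mu_k$.

If $\mu_k=0$, then $s_k>s_{k-1}$, and so $b_k\ge b_{k-1}$ by the monotonicity of
$g$. If $\mu_k>0$, then $T_k=\gamma C_k$, whereas $T_{k\pm1}\le\gamma C_{k\pm1}$.
This gives $b_{k-1}\le b^*_{k-1}<b_k^*\le b_k$. Hence $s_{k-1}\le s_k$, which means
$\mu_k\le\gamma$.
\end{proof}

The cost of the correction is governed by the quadratic form
$\mathcal{Q}(x)=\sum_{(i,j)}w_{ij}x_ix_j$. Although this form is indefinite, it is
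almost nonnegative on monotone vectors.

\begin{lem}\label{lem:monotone}
If $e_i=\nu+\sum_{k\le i}\mu_k$ with all $\mu_k\ge0$, then
$\mathcal{Q}(e)\ge-\mu_5^2-\mu_{-4}^2$.
\end{lem}

\begin{proof}
Let $\bar e=\sum_iD_ie_i/1214$. Then
$\mathcal{Q}(e)=\mathcal{Q}(e-\bar e)+607\bar e^2\ge\mathcal{Q}(e-\bar e)$.

Write $D_{<k}=\sum_{i<k}D_i$ and $D_{\ge l}=\sum_{i\ge l}D_i$. For $k\le l$, let
$N_{kl}$ be the total weight of the edges with one endpoint of class less than $k$
and the other of class at least $l$. Expanding in the indicator vectors of the sets
$\{i:i\ge k\}$ gives $2\mathcal{Q}(e-\bar e)=\sum_{k,l}c_{kl}\mu_k\mu_l$, where for
$k\le l$
\[
c_{kl}=c_{lk}=(D_{\ge l}-N_{kl})-\frac{D_{\ge k}D_{\ge l}}{1214}=L_{kl}-N_{kl},
\qquad L_{kl}=\frac{D_{<k}D_{\ge l}}{1214}.
\]
The classes of adjacent vertices differ by at most $3$, so $N_{kl}=0$ when
$l-k\ge3$. By symmetry $c_{kl}=c_{1-l,1-k}$, so we may assume $k+l\ge1$. Fourteen
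pairs remain.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccc|ccccc|cccc}
k&1&2&3&4&5&0&1&2&3&4&0&1&2&3\\
l&1&2&3&4&5&1&2&3&4&5&2&3&4&5\\\hline
\lfloor L_{kl}\rfloor&296&247&171&97&45&220&199&147&88&42&147&118&76&38\\
N_{kl}&245&211&155&95&47&155&143&113&75&41&53&45&33&21
\end{array}
\]
All the coefficients are nonnegative, except for $c_{5,5}=c_{-4,-4}\ge-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $b,s,e$ from Lemma \ref{lem:choose}. Orient the tree by Lemma
\ref{lem:orient}, and give label $s_i$ to the vertices of class $i$. Then
\[
4\val(s)=607+\sum_iD_ib_is_i-\mathcal{Q}(s).
\]
Let $\omega$ be the weight of the cut that selects the vertices $A_i$. Using
$T_{-5}=0$,
\[
2\omega=607+\sum_i\deg(A_i)\,b_i=607+\tfrac1{10}\sum_iD_ib_i\,i.
\]
We also have $\mathcal{Q}(s)=1809\gamma^2-\gamma\sum_im_ie_i+\mathcal{Q}(e)$.
Combining the three identities,
\[
4\bigl(\val(s)-\alpha\omega\bigr)=607(1-2\alpha)-1809\gamma^2+\sum_i(\gamma m_i-D_ib_i)e_i-\mathcal{Q}(e).
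\]
Since $\sum_im_i=\sum_iD_ib_i=0$, and $T_k=\gamma C_k$ whenever $\mu_k>0$, the sum
on the right equals
\[
\sum_k\mu_k\Bigl(\gamma\sum_{i\ge k}m_i-T_k\Bigr)=-\gamma(\mu_5+\mu_{-4}).
\]
By Lemma \ref{lem:monotone} and $\mu_k\le\gamma$, we have
$-\mathcal{Q}(e)\le\gamma(\mu_5+\mu_{-4})$. Therefore
\[
4\bigl(\val(s)-\alpha\omega\bigr)\le607(1-2\alpha)-1809\gamma^2<17.081-17.086<0.
\]
By Lemma \ref{lem:available}, the approximation ratio of $\sigma$ is less than
$\alpha$.
\end{proof}

\appendix

\section{The inequality for antisymmetric mixtures}\label{app:anti}

We show that the choice \eqref{eq:anti} gives $\Gamma\ge-\frac{91}{768}$.
Equivalently, $\Lambda=16\Gamma+2$ is at least $\frac5{48}$.

We have $\Gamma(u,u')-\Gamma(u',u)=\psi(u')-\psi(u)$ and
$\Gamma(-u',-u)=\Gamma(u,u')$. So we may assume $u\ge|u'|$. Put
\[
t=|u'|,\qquad d=u-u',\qquad h=d-\tfrac12,\qquad a=\clip(2u)\clip(2u').
\]
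Then
\[
\Lambda=8h^2-16a\,k(u-t)+u(1-u)^2-u'(1-t)(1+u').
\]
We will use the identity
\begin{equation}\label{eq:cubic}
\bigl(\tfrac12+x\bigr)\bigl(\tfrac12-x\bigr)^2=\tfrac18-\tfrac14x-\tfrac12x^2+x^3.
\end{equation}

Suppose first that $u'\le0$, so that $d=u+t$ and $h\ge-\frac12$. From
$-4ut\le a\le0$ and $k\ge-\frac1{24}$ we get
\[
\Lambda\ge8h^2-\tfrac83ut+u(1-u)^2+t(1-t)^2=8h^2+d(1-d)^2+ut\bigl(\tfrac43-3d\bigr).
\]
If $d\le\frac49$, then $h<0$, and \eqref{eq:cubic} gives
$\Lambda\ge\frac18-\frac14h+7h^2\ge\frac18$. If $d>\frac49$, we use $ut\le d^2/4$
and obtain
\[
\Lambda\ge\tfrac{11}{96}-\tfrac{23}{48}h+\tfrac{161}{24}h^2+\tfrac14h^3
\ge\tfrac{11}{96}-\tfrac12|h|+6h^2\ge\tfrac5{48}.
\]

Suppose now that $u'=t\ge0$. By the case of equality in \eqref{eq:k},
\[
\Lambda=8(1-a)h^2+\tfrac23a+u(1-u)^2-t+t^3.
\]
There are three cases.
\begin{itemize}
\item $t\ge\frac12$. Here $a=1$, and $t-t^3<\frac25$, so
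$\Lambda>\frac23-\frac25>\frac5{48}$.

\item $t\le\frac12\le u$. Here $a=2t$, so
$\Lambda\ge8(1-2t)h^2+\frac13t+u(1-u)^2$. If $t\ge\frac13$, this is at least
$\frac19$. Otherwise, note that the derivative of $u(1-u)^2$ is at least
$-\frac13$, and that $u-\frac12=h+t$. So $u(1-u)^2\ge\frac18-\frac13(h+t)$, and
\[
\Lambda\ge\tfrac18-\tfrac13h+\tfrac83h^2\ge\tfrac{11}{96}.
\]

\item $u\le\frac12$. Put $r=\frac12-u$, so that $h=-(r+t)$ and $a=2t-4rt\le2t$. By
\eqref{eq:cubic}, $u(1-u)^2\ge\frac18-r^2$. Hence
\[
\Lambda\ge\tfrac18+\tfrac13t+8(1-2t)(r+t)^2-r\bigl(r+\tfrac83t\bigr).
\]
If $t\le\frac5{12}$, then $8(1-2t)(r+t)^2\ge\frac43(r+t)^2\ge r(r+\frac83t)$. If
$t>\frac5{12}$, then $r<\frac1{12}<t$, so
$r(r+\frac83t)\le\frac{11}{36}t\le\frac13t$. Either way $\Lambda\ge\frac18$.
\end{itemize}

\section{Selection functions that are not continuous or monotone}\label{app:split}

Splitting vertices, and perturbing biases with light edges, are also used in
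\cite{FJ} to justify the linear program. Here we combine these operations with a
connectedness argument.

\begin{proof}[Proof of Lemma \ref{lem:available}]
Let $(b,s)$ be available, with $|b|<1$. Let $I_s^-$ be the set of $c\in[-1,1]$ such
that, for every $\eta>0$, some $c'\in[-1,1]$ satisfies $|c'-c|<\eta$ and
$\sigma(c')\le s+\eta$. Define $I_s^+$ in the same way, with the condition
$\sigma(c')\ge s-\eta$. These two sets are closed, and they cover $[-1,1]$.

We have $b\in I_s^-$ because $g(b^-)\le s$, and $1\in I_s^+$ because
$\sigma(1)=1$. Since $g(b^+)\ge s$, there are points $c_n\le b+\frac1n$ with
$\sigma(c_n)\ge s-\frac1n$. Any limit point of this sequence lies in
$I_s^+\cap[-1,b]$. So each of the intervals $[-1,b]$ and $[b,1]$ meets both sets.
Being connected, each of them meets $I_s=I_s^-\cap I_s^+$. Thus $b$ is a convex
combination of two points of $I_s$.

To \emph{split} a vertex is to replace it by two vertices that share its outweight
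and its inweight. Each outgoing edge is divided in proportion to the new
outweights, and each incoming edge in proportion to the new inweights. Vertices of
degree zero are discarded. Splitting does not change the bias of any other vertex.
It also preserves a cut of weight $\omega$, since the two new vertices can be put
on the same side. We now modify the graph in three steps.

First, for each vertex $v$ write $b_v=\tau c_1+(1-\tau)c_2$, with $0\le\tau\le1$
and $c_1,c_2\in I_{s_v}$. Split $v$ into vertices of degrees $\tau\deg(v)$ and
$(1-\tau)\deg(v)$ and signed biases $c_1$ and $c_2$, both labeled $s_v$. The value
of the labeling is unchanged.

Second, fix a small $\eta>0$, and consider a vertex with label $s$ and signed bias
$c\in I_s$. There are $c',c''$ within $\eta$ of $c$ such that $\sigma(c')\le s+\eta$
and $\sigma(c'')\ge s-\eta$. Hence some convex combination
$\tau\sigma(c')+(1-\tau)\sigma(c'')$ is within $\eta$ of $s$. Split the vertex in
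proportions $\tau$ and $1-\tau$ into two vertices of signed bias $c$. Label them
$\sigma(c')$ and $\sigma(c'')$, and call $c'$ and $c''$ their targets. Doing this
for all vertices changes the value by $\mathrm{O}(\eta)$.

Third, add one new vertex, with edges to and from it that move every signed bias to
its target. Edges of total weight $\mathrm{O}(\eta)$ suffice, where the constant
depends only on the graph obtained in the first step. Indeed, for small $\eta$ the
targets of a vertex with $|c|<1$ are bounded away from $\pm1$, and a vertex with
$c=\pm1$ can only need to move inwards.

In the final graph, every vertex other than the new one is labeled by the value of
$\sigma$ at its signed bias. So the oblivious algorithm produces a cut of expected
weight at most $\val(s)+\mathrm{O}(\eta)$, while some cut has weight at least
$\omega$. Letting $\eta\to0$ proves the lemma.
\end{proof}

\end{document}
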